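\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.17in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:examples}}
\newtheorem*{thmB}{Theorem~\ref{thm:realization}}
\newtheorem*{thmC}{Theorem~\ref{thm:inequality}}
\newtheorem*{corD}{Corollary~\ref{cor:classification}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathsf{D}}
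\newcommand{\sC}{\mathsf{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\title{K3 fibrations, threefolds, and their Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C30, 14J30. Secondary: 14J28, 32Q15}
\keywords{Hodge numbers, construction problem, threefolds, K3 surfaces, Shimura curves}

\begin{document}

\begin{abstract}
We construct simply connected smooth projective threefolds with $h^{1,1}=38$, $h^{2,0}=h^{2,1}=0$, and any prescribed geometric genus. Thus $h^{3,0}$ admits no bound in terms of the other Hodge numbers, in contrast with the inequality $h^{2,0}<h^{1,1}$ for surfaces. We deduce a solution of the construction problem for threefolds with $h^{1,0}=h^{2,0}=0$ and $h^{1,1}\geq 40$: every such formal Hodge diamond occurs. We also show that every smooth projective threefold satisfies $h^{2,0}<h^{1,0}+h^{1,1}+h^{3,0}$. Together, these results determine which primitive Hodge numbers of a threefold are bounded in terms of the others.
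\end{abstract}

\maketitle

\section{Introduction}

A \emph{formal Hodge diamond} of dimension $d$ is a collection of nonnegative integers $h^{p,q}$, for $0\leq p,q\leq d$, subject to the following conditions:
\begin{itemize}
\item $h^{0,0}=1$,
\item $h^{p,q}=h^{q,p}=h^{d-p,d-q}$, and
\item the \emph{primitive Hodge numbers} $l^{p,q}:=h^{p,q}-h^{p-1,q-1}$ are nonnegative for $p+q\leq d$.
\end{itemize}
The inequalities in the last item are the \emph{Lefschetz conditions}. The Hodge numbers of a smooth projective variety form such a diamond. The \emph{construction problem}, surveyed by Simpson \cite{simpson}, asks which diamonds arise in this way. All our varieties are defined over $\C$.

\smallskip
For surfaces the Lefschetz conditions are not sufficient: classification and the Bogomolov--Miyaoka--Yau inequality give
\begin{equation}\label{eq:surfaces}
h^{2,0}<h^{1,1},
\end{equation}
see \cite{schreieder}. Following Koll\'ar, Simpson raised the question of which Hodge numbers dominate which others, and suggested that the middle ones should dominate the outer ones \cite{simpson}. The following is known.
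\begin{itemize}
\item Beyond the symmetries, there are no universal relations among Hodge numbers. This was proved by Kotschick and Schreieder \cite{kotschick-schreieder} for linear relations, and by Paulsen and Schreieder \cite{paulsen-schreieder} for polynomial ones.
\item Schreieder \cite{schreieder} solved the construction problem for a large class of diamonds with the middle row omitted. He also showed that in dimension $d\neq 2$ no Hodge number is linearly bounded by a \emph{single} other one, unless the conditions above force this.
\end{itemize}
These results leave open the determination of the universal inequalities in a fixed dimension \cite[Section~1.3]{schreieder}. In dimension three a diamond is determined by
\[
l^{1,0}=h^{1,0},\quad l^{1,1}=h^{1,1}-1,\quad l^{2,0}=h^{2,0},\quad l^{2,1}=h^{2,1}-h^{1,0},\quad l^{3,0}=h^{3,0},
\]
and the analogue of \eqref{eq:surfaces} would be a bound for $h^{3,0}$ in terms of the other four numbers. The standard examples are compatible with such a bound. Hypersurfaces in $\PP^4$ have $h^{1,1}=1$, but $h^{2,1}$ grows with $h^{3,0}$. Schreieder's threefolds with $h^{3,0}$ large and $h^{1,0}=h^{2,0}=h^{2,1}=0$ acquire many classes of type $(1,1)$ from a resolution of singularities.

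\subsection{Main results}

Our first result shows that no such bound exists.

\begin{theorem}\label{thm:examples}
For every $n\geq 1$ there are smooth projective threefolds $X_n$ and $Y_n$, with $Y_n$ simply connected, whose Hodge numbers are as follows:
\[
\begin{array}{c|ccccc}
 & h^{1,0} & h^{2,0} & h^{1,1} & h^{2,1} & h^{3,0}\\ \hline
X_n & 1 & 0 & 6 & 5 & 2n\\
Y_n & 0 & 0 & 38 & 0 & n-1
\end{array}
\]
\end{theorem}

Blowing up points and curves in $Y_n$ then solves the construction problem for threefolds without holomorphic one-forms and two-forms, apart from the range $h^{1,1}\leq 39$.

\begin{theorem}\label{thm:realization}
For all integers $a\geq 0$, $b\geq 40$, and $c\geq 0$, there is a simply connected smooth projective threefold with
\[
h^{1,0}=h^{2,0}=0,\qquad h^{3,0}=a,\qquad h^{1,1}=b,\qquad h^{2,1}=c.
\]
\end{theorem}

Some lower bound on $b$ is necessary; see Remark~\ref{rem:necessary}.

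The threefolds $X_n$ are fibred in K3 surfaces of generic Picard rank $19$ over compact Shimura curves. Such families of surfaces have been studied by Elkies \cite{elkies}, among others. The related families over modular curves appear in the work of Sun, Tan, and Zuo on the Arakelov bound \cite{sun-tan-zuo}, and in the Hodge number computations of Doran, Harder, Novoseltsev, and Thompson \cite{dhnt}. As in the theory of Eichler and Shimura, the transcendental cohomology of the fibres contributes only classes of types $(3,0)$ and $(0,3)$ to the total space. The difficulty is that the genus of the base and the components of the singular fibres contribute to $h^{2,1}$ and $h^{1,1}$, and these contributions usually grow as fast as $h^{3,0}$. We construct a family whose base has genus one, whose total space is smooth, and whose singular fibres have just one node. \'Etale base change then increases $h^{3,0}$ and nothing else. The threefold $Y_n$ is a resolution of the quotient of $X_n$ by an involution.

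\smallskip
In the opposite direction, the Lefschetz conditions are not the only linear inequalities in dimension three.

\begin{theorem}\label{thm:inequality}
Every smooth projective threefold satisfies
\[
h^{2,0}<h^{1,0}+h^{1,1}+h^{3,0}.
\]
\end{theorem}

For threefolds that are not uniruled, this is a short consequence of results of Miyaoka, Reid, and Cascini--Zhang, which Cascini and Tasin \cite{cascini-tasin} combined in the same way to bound the volume. The uniruled case needs a separate argument. For $h^{1,1}=1$, a stronger inequality was obtained in \cite[Appendix~A]{schreieder}. Putting our results together gives the following.

\begin{corollary}\label{cor:classification}
Among the five primitive Hodge numbers of smooth projective threefolds, exactly one is bounded by a function of the other four, namely $l^{2,0}$. Moreover, a universal inequality $\kappa+\sum\kappa_{p,q}\,l^{p,q}\geq 0$ with real coefficients follows from the Lefschetz conditions unless $\kappa_{2,0}<0$.
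\end{corollary}

\section{Preliminaries}

We recall the facts about lattices and K3 surfaces that enter the construction.

\subsection{Lattices}

For a nondegenerate even lattice $N$, we write $N^\vee$ for its dual and $A_N:=N^\vee/N$ for its discriminant group. A \emph{root} is a vector of square $-2$. The reflection in a vector $u$ with $u^2\neq 0$ is
\[
s_u(x):=x-\frac{2(x,u)}{u^2}\,u.
\]
We denote by $L$ the K3 lattice, which is even and unimodular of signature $(3,19)$, and by $U$ the even unimodular lattice of rank two.

\begin{lemma}\label{lem:extension}
Let $N\subseteq L$ be a nondegenerate sublattice, and let $g$ be an isometry of $N$ acting trivially on $A_N$. Then $g\oplus\id_{N^\perp}$ preserves $L$.
\end{lemma}

\begin{proof}
If $x\in L$, its orthogonal projection $x_N$ to $N_\Q$ lies in $N^\vee$. The image of $x$ is $x+(gx_N-x_N)$, and $gx_N-x_N\in N$.
\end{proof}

\subsection{Periods of K3 surfaces}

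A \emph{marking} of a K3 surface $F$ is an isometry $H^2(F,\Z)\cong L$. The \emph{period} of a marked surface is the point $H^{2,0}(F)$ of
\[
\cP:=\{[\omega]\in\PP(L_\C):\omega^2=0,\ (\omega,\overline\omega)>0\}.
\]
The local Torelli theorem identifies the Kuranishi space of $F$ with a neighbourhood of its period in $\cP$. We use the global Torelli theorem and the surjectivity of the period map in the following form; see \cite[Chapters~6--8]{huybrechts}.

\begin{theorem}\label{thm:torelli}
Let $h\in L$ be primitive with $h^2>0$.
\begin{enumerate}[\normalfont(i)]
\item Every point of $\cP\cap h^\perp$ is the period of a marked K3 surface on which $h$ is nef.
\item The points of $\cP\cap h^\perp$ orthogonal to no root of $h^\perp$ form a fine moduli space for marked K3 surfaces on which $h$ is ample. In particular, the group of isometries of $L$ fixing $h$ acts on the universal family, by changing the marking.
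\end{enumerate}
\end{theorem}

Near a surface with a node, we use the description of Burns and Wahl \cite{burns-wahl}; see also \cite{burns-rapoport}.

\begin{theorem}\label{thm:burns-wahl}
Let $\overline F$ be obtained from a marked K3 surface $F$ by contracting a smooth rational curve of class $\delta$. The Kuranishi space $B$ of $\overline F$ is smooth, and it has a coordinate function $t$ such that the universal family is given near the node by $x^2+y^2+z^2=t$. The pullback of this family to the double cover $\widetilde B=\{\tau^2=t\}$ has a small resolution, which is the Kuranishi family of $F$.
\end{theorem}

By the Picard--Lefschetz formula, the covering involution of $\widetilde B\to B$ changes the markings of the smooth fibres by $s_\delta$. Hence it acts on $\widetilde B\subseteq\cP$ as $s_\delta$.

\subsection{Symplectic automorphisms}

An automorphism of a K3 surface is \emph{symplectic} if it acts trivially on $H^{2,0}$. Let $\sD$ be the dihedral group of order eight. We fix two involutions $\sigma_1,\sigma_2$ generating $\sD$, and let $\sC$ be the cyclic subgroup of order four generated by $\sigma_1\sigma_2$. Parts (i) and (ii) below are due to Nikulin \cite{nikulin}, and part (iii) is contained in Hashimoto's tables \cite[Section~10]{hashimoto}.

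\begin{theorem}\label{thm:symplectic}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item A symplectic involution of a K3 surface has exactly eight fixed points.
\item If a finite group acts symplectically on a K3 surface, then the orthogonal complement of the invariant lattice is negative definite and contains no roots.
\item The group $\sD$ acts faithfully and symplectically on a K3 surface, with invariant lattices
\[
L^{\sD}\cong U\oplus\langle4\rangle^{2}\oplus\langle-4\rangle^{3}
\quad\text{and}\quad
L^{\sC}\cong U\oplus U(4)^{2}\oplus\langle-2\rangle^{2}.
\]
\end{enumerate}
\end{theorem}

\section{A Fuchsian group acting on the K3 lattice}

The goal of this section is to construct the monodromy group of our fibrations.

\subsection{A right-angled pentagon}

Consider the lattice $T:=\{(x,y,z)\in\Z^3: x\equiv y \bmod 2\}$ with the form
\[
\big((x,y,z),(x',y',z')\big):=\tfrac12(xx'+15yy')-4zz'.
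\]
It is the orthogonal sum of a lattice $T_0$ with Gram matrix $\left(\begin{smallmatrix}2&1\\1&8\end{smallmatrix}\right)$, spanned by $(2,0,0)$ and $(1,1,0)$, and the lattice $\langle-4\rangle$ spanned by $(0,0,1)$. Thus $T$ is even of signature $(2,1)$, and
\[
A_T\cong\Z/4\oplus\Z/3\oplus\Z/5.
\]

Let $\HH$ be one of the two components of $\{[\omega]\in\PP(T_\C):\omega^2=0,\ (\omega,\overline\omega)>0\}$. The map $[\omega]\mapsto\omega^\perp\cap T_\R$ identifies $\HH$ with the hyperbolic plane of negative lines in $T_\R$. We need the following vectors, with indices read modulo $5$.
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
v_i&(0,0,1)&(2,0,1)&(10,2,5)&(2,2,3)&(0,2,3)\\
m_i:=-v_i^2/2&2&1&10&2&3\\
u_i&(0,2,0)&(4,0,1)&(6,2,3)&(0,4,5)&(2,0,0)
\end{array}
\]
Let $p_i\in\HH$ be the point corresponding to the line $\R v_i$. In the Klein coordinates $(x/z,y/z)$, these points are
\[
(0,0),\quad(2,0),\quad(2,\tfrac25),\quad(\tfrac23,\tfrac23),\quad(0,\tfrac23),
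\]
so they are the vertices of a compact convex pentagon $\Pi$. Each $u_i$ is orthogonal to $v_i$, to $v_{i+1}$, and to $u_{i+1}$. Hence all the angles of $\Pi$ are right angles.

The products of $(x,y,z)\in T$ with $v_1,\dots,v_5$ are
\[
-4z,\quad x-4z,\quad 5(x+3y-4z),\quad x+15y-12z,\quad 15y-12z,
\]
and the $i$-th of them is divisible by $m_i$. Therefore $s_i:=s_{v_i}$ is an isometry of $T$. It acts on $\HH$ as the half-turn about $p_i$. Let $G$ be the group generated by $s_1,\dots,s_5$, and let $\Delta$ be its image in the automorphism group of $\HH$. The kernel of $G\to\Delta$ is contained in $\{\pm1\}$.

The group $\Delta$ is the orientation-preserving subgroup of the reflection group of $\Pi$. By Poincar\'e's polygon theorem it is discrete, and $\Delta\backslash\HH$ is a sphere with five cone points of order two. A fundamental domain is $\Pi\cup\Pi'$, where $\Pi'$ is the image of $\Pi$ under $y\mapsto-y$.

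\begin{lemma}\label{lem:rootsT}
Every root of $T$ is $G$-equivalent to $\pm v_2$.
\end{lemma}

\begin{proof}
We may assume that the root $(x,y,z)$ lies over $\Pi\cup\Pi'$ and that $z>0$; in particular $x\geq0$. The function $(x^2+15y^2)/z^2$ is convex in the Klein coordinates, and its largest value at a vertex is $64/9$. Since $x^2+15y^2=8z^2-4$, we get $z^2\leq 9/2$. The equation $x^2+15y^2=28$ has no integer solution, so $z=1$ and $(x,y)=(2,0)$.
\end{proof}

Let $\Sigma\subseteq\HH$ be the set of points orthogonal to a root of $T$. By the lemma, $\Sigma$ is the $\Delta$-orbit of $p_2$. The root orthogonal to a given point of $\Sigma$ is unique up to sign.

\begin{proposition}\label{prop:group}
There is a subgroup $\Gamma\subseteq G$, acting faithfully and cocompactly on $\HH$, with a presentation
\[
\Gamma=\langle\gamma_1,\gamma_2,\gamma_3,\gamma_4,r_1,r_2\mid\gamma_i^2=r_j^2=\gamma_1\gamma_2\gamma_3\gamma_4r_1r_2=1\rangle
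\]
and the following properties.
\begin{enumerate}[\normalfont(i)]
\item The quotient $\Gamma\backslash\HH$ is a sphere with six cone points of order two, corresponding to the six generators.
\item Each $\gamma_i$ is the reflection in a vector of square $-4$, and it acts on $A_T$ as $s_1$ does.
\item Each $r_j$ is the reflection in a root, and it acts trivially on $A_T$. The set $\Sigma$ is the union of the $\Gamma$-orbits of the fixed points of $r_1$ and $r_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vector $v_i$ is primitive, and $s_i(x)-x=(x,v_i)\,v_i/m_i$. Hence $(s_i-1)A_T$ is generated by the class of $v_i/m_i$, which has order $m_i$. It follows that $s_i$ acts on the $\ell$-primary part of $A_T$ by $-1$ if the prime $\ell$ divides $m_i$, and by $+1$ otherwise. We obtain characters $\epsilon_2,\epsilon_3,\epsilon_5\colon G\to\{\pm1\}$. The product $s_1\cdots s_5$ is trivial in $\Delta$ and has $\epsilon_3=-1$, so it equals $-1$. In particular, $-1\in G$.

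Set $\Gamma:=\ker\epsilon_3\cap\ker\epsilon_5$. This normal subgroup contains $s_1,s_2,s_4$, and it does not contain $-1$. It maps isomorphically onto the kernel of $\epsilon_3\epsilon_5\colon\Delta\to\{\pm1\}$. The latter character is nontrivial on $s_3$ and $s_5$, and trivial on the other three generators. Thus $\Gamma\backslash\HH$ is the double cover of the sphere $\Delta\backslash\HH$ branched at the images of $p_3$ and $p_5$. It is a sphere with two cone points above each of $p_1$, $p_4$, and $p_2$. The corresponding stabilizers are generated by $G$-conjugates of $s_1$, $s_4$, and $s_2$. The standard presentation of the orbifold fundamental group now gives all the assertions.
\end{proof}

\subsection{An embedding into the K3 lattice}

Fix an action of $\sD$ on $L$ as in Theorem~\ref{thm:symplectic}(iii), and let $\Omega:=(L^{\sD})^\perp$. Every nonzero vector of $\Omega$ has square at most $-4$, by Theorem~\ref{thm:symplectic}(ii). Since $L^{\sC}$ and $L^{\sD}$ have ranks $8$ and $7$, we can write $L^{\sC}\cap\Omega=\Z v$. The elements of $\sD\setminus\sC$ send $v$ to $-v$.

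\begin{lemma}
We have $v^2=-4$.
\end{lemma}

\begin{proof}
The map $1-\sigma_1\colon L^{\sC}\to\Z v$ has kernel $L^{\sD}$ and sends $v$ to $2v$. So the index $k$ of $L^{\sD}\oplus\Z v$ in $L^{\sC}$ is $1$ or $2$. Both $L^{\sD}$ and $L^{\sC}$ have discriminant groups of order $2^{10}$, which gives $|v^2|=k^2$. As $v^2$ is even and negative, the claim follows.
\end{proof}

Let $e,e'$ be a standard isotropic basis of the summand $U$ of $L^{\sD}$, and let $w_1,w_2$ generate the two summands $\langle4\rangle$. The vectors $e+e'$ and $e+w_1+w_2$ span a copy of $T_0$. We identify $T$ with $T_0\oplus\Z v\subseteq L$, so that $v_1=v$ and $\HH\subseteq\cP$. Set
\[
\Omega':=v^\perp\cap\Omega\qquad\text{and}\qquad S:=T_0^\perp\cap L^{\sD}.
\]
Then $S$ has signature $(1,4)$, and there is an orthogonal decomposition
\begin{equation}\label{eq:decomposition}
L_\Q=T_\Q\oplus\Omega'_\Q\oplus S_\Q.
\end{equation}
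The group $\sD$ preserves the three summands. It acts trivially on $S$, and it acts on $T$ through $\sD/\sC\cong\{1,s_1\}$. The subgroup $\sC$ fixes no nonzero vector of $\Omega'$.

The hyperplanes $\xi^\perp$, for $\xi\in S^\vee$ with $-2\leq\xi^2<0$, are locally finite in the positive cone of $S_\R$. We fix a primitive vector $h\in S$ with $h^2>0$ lying on none of them. The next lemma is the reason why our fibres have at most one node.

\begin{lemma}\label{lem:roots}
If a root $\delta\in L$ is orthogonal to $h$ and to a point of $\HH$, then $\delta\in T$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_T+\delta'+\xi$ according to \eqref{eq:decomposition}. All three components have nonpositive square: $\delta_T$ is orthogonal to a positive plane in $T_\R$, the lattice $\Omega'$ is negative definite, and $\xi$ is orthogonal to $h$. Hence $\xi^2\geq-2$. Since $\xi\in S^\vee$, the choice of $h$ forces $\xi=0$.

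Now write $\delta=\delta_0+\delta_\Omega$, with $\delta_0\in (T_0)_\Q$ and $\delta_\Omega\in\Omega_\Q$. We have $8\delta_0=\sum_{g\in\sD}g\delta\in L$. We also have $\delta_0\in T_0^\vee$, so $15\delta_0\in L$. Thus $\delta_0\in L$, and consequently $\delta_\Omega\in\Omega$. Moreover $\delta_0\in T_0$, because a lattice with squarefree discriminant has no proper integral overlattice.

Finally, write $\delta_\Omega=\alpha v+\delta'$ with $\alpha\in\Q$, and choose $k\in\Z$ with $|\alpha-k|\leq\frac12$. If $\delta'\neq0$, then $\delta_\Omega-kv$ is a nonzero vector of $\Omega$, and so
\[
\delta^2\leq(\delta')^2=(\delta_\Omega-kv)^2+4(\alpha-k)^2\leq-4+1=-3.
\]
This is impossible. Hence $\delta_\Omega\in\Z v$, and $\delta\in T$.
\end{proof}

\subsection{Extending the action}

By Proposition~\ref{prop:group}, there is a homomorphism $\phi\colon\Gamma\to\sD$ with
\[
\phi(\gamma_1)=\phi(\gamma_2)=\sigma_1,\qquad\phi(\gamma_3)=\phi(\gamma_4)=\sigma_2,\qquad\phi(r_1)=\phi(r_2)=1.
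\]
We let $g\in\Gamma$ act on \eqref{eq:decomposition} by $\widetilde g:=g\oplus\phi(g)|_{\Omega'}\oplus\id_S$.

\begin{proposition}\label{prop:action}
This action of $\Gamma$ preserves $L$ and fixes $h$. If $\delta\in T$ is a root, then $s_\delta\in\Gamma$ acts on $L$ as the reflection in $\delta$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:group}, the isometries $g$ and $\phi(g)|_T$ act in the same way on $A_T$ when $g$ is a generator, hence for every $g$. The isometry $\widetilde g\circ\phi(g)^{-1}$ is the identity on $T^\perp$, so it preserves $L$ by Lemma~\ref{lem:extension}. Therefore $\widetilde g$ preserves $L$. For the last claim, $s_\delta$ is conjugate in $\Gamma$ to $r_1$ or $r_2$, so $\phi(s_\delta)=1$.
\end{proof}

\section{Threefolds with prescribed Hodge numbers}

We now build a family of surfaces over $\HH$ and compute the Hodge numbers of its quotients.

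\subsection{A family with nodal fibres}

\begin{proposition}\label{prop:family}
There is a proper flat family $\cZ\to\HH$ with a compatible action of $\Gamma$, satisfying the following properties.
\begin{enumerate}[\normalfont(i)]
\item Over $\HH\setminus\Sigma$, it is a family of marked K3 surfaces whose period map is the inclusion, and $g\in\Gamma$ changes the markings by $\widetilde g$.
\item Let $p\in\Sigma$ be orthogonal to the root $\delta$. Over a small disc $V$ around $p$, the family is equivariantly the pullback of a family $\mathcal N\to V/\langle s_\delta\rangle$ with smooth total space, whose central fibre is a K3 surface with one node. Moreover, $\cZ|_V$ has a small resolution which is a family of marked K3 surfaces extending the one in \textup{(i)}.
\item The class $h$ is ample on every fibre.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:roots}, no point of $\HH\setminus\Sigma$ is orthogonal to a root of $h^\perp$. Theorem~\ref{thm:torelli}(ii) and Proposition~\ref{prop:action} therefore give the family and the action over $\HH\setminus\Sigma$.

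Let $p$ and $\delta$ be as in (ii), and let $F$ be a marked K3 surface with period $p$ on which $h$ is nef. By Lemma~\ref{lem:roots}, the only algebraic roots of $F$ orthogonal to $h$ are $\pm\delta$. So exactly one irreducible curve on $F$ has degree zero with respect to $h$, and it is a smooth rational curve of class $\pm\delta$. Contracting it gives a surface $\overline F$ with one node, on which $h$ is ample.

Apply Theorem~\ref{thm:burns-wahl}, and let $V\subseteq\HH\cap\widetilde B$ be a small $s_\delta$-invariant disc around $p$. The involution $s_\delta$ acts by $-1$ on the tangent line of $V$ at $p$, and it fixes the divisor $\{\tau=0\}$ pointwise. Hence $V$ is transverse to this divisor. In other words, $\tau$ is a coordinate on $V$, and $t$ is a coordinate on the disc $V/\langle s_\delta\rangle\subseteq B$. Let $\mathcal N$ be the restriction to this disc of the universal deformation of $\overline F$. Its equation near the node is $x^2+y^2+z^2=t$, so its total space is smooth.

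The class $h$ has type $(1,1)$ throughout $V$. After shrinking $V$, it is ample on all the fibres of $\mathcal N$. By Theorem~\ref{thm:torelli}(ii), the pullback of $\mathcal N$ to $V\setminus\{p\}$ is canonically isomorphic to the family already constructed. The covering involution changes markings by the reflection in $\delta$, so it agrees with the action of $s_\delta\in\Gamma$ by Proposition~\ref{prop:action}. We glue in this local model at one point of each of the two $\Gamma$-orbits in $\Sigma$. The stabilizer of $p$ is $\langle s_\delta\rangle$, so the action of $\Gamma$ transports the models consistently to the remaining points.
\end{proof}

\subsection{Fibrations over elliptic curves}

The quotient of $\Gamma$ by the normal closure of $r_1$ and $r_2$ is
\[
\Lambda=\langle\gamma_1,\gamma_2,\gamma_3,\gamma_4\mid\gamma_i^2=\gamma_1\gamma_2\gamma_3\gamma_4=1\rangle\cong\Z^2\rtimes\{\pm1\}.
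\]
This is the orbifold fundamental group of the sphere $\Gamma\backslash\HH$ in which only the four cone points of the $\gamma_i$ are retained. That orbifold is the quotient of $\C$ by $\Lambda$. Here the $\gamma_i$ act as half-turns, and $t_1:=\gamma_1\gamma_2$ and $t_2:=\gamma_2\gamma_3$ form a basis of the translations. The homomorphism $\phi$ factors through $\Lambda$, with $\phi(t_1)=1$ and $\phi(t_2)=\sigma_1\sigma_2$.

For $n\geq1$, let $\Gamma_n\subseteq\Gamma$ be the preimage of $\langle t_1^n,t_2\rangle$. It is a normal subgroup of index $2n$, and $\phi(\Gamma_n)=\sC$. Its elements of order two are exactly the reflections in the roots of $T$. Define
\[
E_n:=\Gamma_n\backslash\HH\cong\C/\langle t_1^n,t_2\rangle\qquad\text{and}\qquad X_n:=\Gamma_n\backslash\cZ.
\]
Then $E_n$ has genus one. The map $E_n\to\Gamma\backslash\HH$ is unramified over the cone points of $r_1$ and $r_2$, so the image $\Sigma_n$ of $\Sigma$ in $E_n$ has $4n$ elements. By Proposition~\ref{prop:family}, the space $X_n$ is a compact complex manifold. The fibres of $f\colon X_n\to E_n$ are K3 surfaces, with one node over each point of $\Sigma_n$ and no other singularities.

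\begin{proposition}\label{prop:Xn}
The threefold $X_n$ is projective, and
\[
h^{1,0}=1,\qquad h^{2,0}=0,\qquad h^{1,1}=6,\qquad h^{2,1}=5,\qquad h^{3,0}=2n.
\]
\end{proposition}

\begin{proof}
Every fibre is simply connected, and the group $H^2$ of a nodal fibre is the sublattice $\delta^\perp\subseteq L$. The Leray spectral sequence gives $b_1(X_n)=2$ and an exact sequence
\begin{equation}\label{eq:leray}
0\longrightarrow H^2(E_n,\Q)\longrightarrow H^2(X_n,\Q)\longrightarrow L_\Q^{\Gamma_n}.
\end{equation}
The cocompact Fuchsian group $\Gamma_n$ fixes no nonzero vector of $T_\Q$. It fixes no nonzero vector of $\Omega'_\Q$ either, because $\phi(\Gamma_n)=\sC$. Thus $L_\Q^{\Gamma_n}=S_\Q$.

We claim that every element of $S$ comes from a line bundle on $X_n$. The sheaf $R^1f_*\cO$ vanishes and $R^2f_*\cO$ is a line bundle. By the exponential sequence, $R^1f_*\cO^*$ is the kernel of $R^2f_*\Z\to R^2f_*\cO$. An element of $S$ is a global section of $R^2f_*\Z$ of type $(1,1)$ on every smooth fibre, so it lies in this kernel. The obstruction to lifting it to $\operatorname{Pic}(X_n)$ lies in $H^2(E_n,\cO^*)=0$, which proves the claim.

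Applied to $h$, the claim produces an $f$-ample line bundle, so $X_n$ is projective. Together with \eqref{eq:leray}, it shows that $H^2(X_n,\Q)$ has dimension $6$ and is spanned by divisor classes. This gives $h^{1,0}=1$, $h^{2,0}=0$, and $h^{1,1}=6$.

Every fibre has trivial dualizing sheaf. Hence $\omega_{X_n/E_n}=f^*\lambda$ for a line bundle $\lambda$ on $E_n$, and $h^{3,0}=h^0(E_n,\lambda)$. Let $q\colon\HH\to E_n$ be the quotient map, and let $\mathcal L$ be the tautological line bundle of $\HH\subseteq\PP(T_\C)$. The markings identify $q^*\lambda$ equivariantly with $\mathcal L$. This holds over $\Sigma$ as well, since the small resolutions in Proposition~\ref{prop:family}(ii) are crepant. The tangent bundle of the conic containing $\HH$ is $\operatorname{Hom}(\mathcal L,\mathcal L^\perp/\mathcal L)$, and the bilinear form trivializes $(\mathcal L^\perp/\mathcal L)^{\otimes2}$. We obtain equivariant isomorphisms
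\[
q^*\lambda^{\otimes2}\cong\mathcal L^{\otimes2}\cong\omega_{\HH}^{\otimes2}\cong q^*\big(\omega_{E_n}^{\otimes2}(\Sigma_n)\big),
\]
where the last one holds because $q$ is simply ramified exactly along $\Sigma$. Taking invariant sections gives $\lambda^{\otimes2}\cong\omega_{E_n}^{\otimes2}(\Sigma_n)$. Thus $\deg\lambda=2n$, and $h^{3,0}=2n$.

Finally, a nodal fibre has Euler characteristic $23$, a smooth one has Euler characteristic $24$, and the base has Euler characteristic $0$. Therefore
\[
-4n=e(X_n)=2(1-2+6)-b_3(X_n).
\]
So $b_3(X_n)=4n+10$, and $h^{2,1}=\frac12b_3(X_n)-h^{3,0}=5$.
\end{proof}

\subsection{Quotients and blow-ups}

The element $\gamma_1$ induces an involution $\iota$ of $X_n$. It covers a half-turn of the torus $E_n$, which has four fixed points.

\begin{lemma}\label{lem:fixed}
The involution $\iota$ has exactly $32$ fixed points, and its differential at each of them is $-\id$.
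\end{lemma}

\begin{proof}
A fixed point on $E_n$ is the image of a point $p\in\HH$ fixed by an element $\gamma\in\gamma_1\Gamma_n$. This element is conjugate to one of the $\gamma_i$, so $p\notin\Sigma$. On $T$, it is the reflection in a vector orthogonal to the period $p$. Hence $\gamma$ acts on the smooth fibre $\cZ_p$ as a symplectic involution. By Theorem~\ref{thm:symplectic}(i) it has eight fixed points there. At each of them it acts by $-1$ on the tangent space of the fibre, and also on that of the base.
\end{proof}

\begin{thmA}
For every $n\geq 1$ there are smooth projective threefolds $X_n$ and $Y_n$, with $Y_n$ simply connected, for which $(h^{1,0},h^{2,0},h^{1,1},h^{2,1},h^{3,0})$ equals $(1,0,6,5,2n)$ and $(0,0,38,0,n-1)$, respectively.
\end{thmA}

\begin{proof}
Proposition~\ref{prop:Xn} takes care of $X_n$. Let $\widehat X_n$ be its blow-up at the fixed points of $\iota$. By Lemma~\ref{lem:fixed}, the fixed locus on $\widehat X_n$ is the union of the $32$ exceptional planes. So $Y_n:=\widehat X_n/\iota$ is smooth and projective. Its cohomology is the invariant cohomology of $X_n$, together with $32$ algebraic classes in each of the degrees $2$ and $4$.

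The involution acts by $-1$ on $H^1(X_n,\Q)$. It acts trivially on $H^2(E_n,\Q)$ and on $S$, hence on $H^2(X_n,\Q)$ by \eqref{eq:leray}. Therefore $h^{1,0}(Y_n)=h^{2,0}(Y_n)=0$ and $h^{1,1}(Y_n)=6+32=38$. The topological and holomorphic Lefschetz formulas read
\begin{align*}
32&=2(1+2+6)-\tr\big(\iota\mid H^3(X_n,\Q)\big),\\
32/2^3&=1+1-\tr\big(\iota\mid H^3(X_n,\cO)\big).
\end{align*}
The two traces are thus $-14$ and $-2$. It follows that
\[
b_3(Y_n)=\tfrac12(4n+10-14)=2n-2\qquad\text{and}\qquad h^{3,0}(Y_n)=\tfrac12(2n-2)=n-1,
\]
whence $h^{2,1}(Y_n)=0$.

It remains to compute the fundamental group. The general fibre of $Y_n\to E_n/\iota\cong\PP^1$ is a K3 surface. Away from the four branch points, all fibres are reduced. At a branch point, a local coordinate of $\PP^1$ vanishes to order two along each exceptional plane of $\widehat X_n$ above it. The map $\widehat X_n\to Y_n$ is ramified along these planes, so their images have multiplicity one in the fibre. Thus every fibre has a reduced component. By \cite[Lemma~1.5]{nori}, this implies that $\pi_1(Y_n)$ is an extension of $\pi_1(\PP^1)$ by a quotient of the fundamental group of the general fibre. Both groups are trivial.
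\end{proof}

Blowing up a point of a threefold adds $1$ to $h^{1,1}$. Blowing up a smooth connected curve of genus $g$ adds $1$ to $h^{1,1}$ and $g$ to $h^{2,1}$. Neither operation changes $h^{1,0}$, $h^{2,0}$, $h^{3,0}$, or the fundamental group; see \cite[Theorem~7.31]{voisin} for the cohomology.

\begin{thmB}
For all integers $a\geq 0$, $b\geq 40$, and $c\geq 0$, there is a simply connected smooth projective threefold with $h^{1,0}=h^{2,0}=0$, $h^{3,0}=a$, $h^{1,1}=b$, and $h^{2,1}=c$.
\end{thmB}

\begin{proof}
Start from $Y_{a+1}$, and blow up a point of one of its exceptional planes. The strict transform of this plane is $\PP^2$ blown up at a point. It contains a smooth connected curve of genus $c$, namely the strict transform of a general plane curve of degree $c+2$ with multiplicity $c$ at that point. Blowing up this curve gives $h^{1,1}=40$ and $h^{2,1}=c$. Now blow up $b-40$ further points.
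\end{proof}

\section{An inequality for two-forms}

In this section we prove Theorem~\ref{thm:inequality} and Corollary~\ref{cor:classification}.

\subsection{Uniruled threefolds}

The rational map in the next lemma need not be a morphism, so pulling back classes could a priori lose information.

\begin{lemma}\label{lem:uniruled}
Let $X$ be a smooth projective threefold, and let $Z$ be a smooth minimal projective surface with $h^{2,0}(Z)>0$. If there is a dominant rational map $\varphi\colon X\dashrightarrow Z$ whose general fibre is an irreducible rational curve, then $h^{1,1}(X)\geq h^{1,1}(Z)$.
\end{lemma}

\begin{proof}
Choose a composition of smooth blow-ups $\pi\colon W\to X$ such that $\psi:=\varphi\circ\pi$ is a morphism and $\pi$ is an isomorphism over the domain of definition of $\varphi$. We first show that a point $w\in W$ at which $\psi$ is a submersion is not in the exceptional locus of $\pi$. Equivalently, we show that $\varphi$ is defined at $x:=\pi(w)$.

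Since $K_Z$ is semiample, there are $m\geq1$ and $\eta\in H^0(Z,\omega_Z^{\otimes m})$ with $\eta(\psi(w))\neq0$. The form $\varphi^*\eta$ extends across the indeterminacy locus, which has dimension at most one. It gives a section $\eta_X$ of $(\Omega^2_X)^{\otimes m}$ with $\pi^*\eta_X=\psi^*\eta$. Take a holomorphic section $s\colon V\to W$ of $\psi$ through $w$, defined on a small neighbourhood $V$ of $\psi(w)$, and put $j:=\pi\circ s$. Then $j^*\eta_X=\eta$, so $\eta_X(x)\neq0$. As $\eta_X$ is generically an $m$-th tensor power, near $x$ we can write $\eta_X=\theta^{\otimes m}$ for a nowhere vanishing holomorphic two-form $\theta$.

Since $j^*\theta$ does not vanish at $\psi(w)$, the map $j$ is an immersion transverse to the line field $\ker\theta$. After shrinking $V$, a neighbourhood of $x$ is therefore a product of $V$ and a disc. Its projection $\mu$ to $V$ has the leaves of $\ker\theta$ as fibres, and $\mu\circ j=\id$. The map $\varphi$ is constant along leaves wherever it is defined, because $\ker\theta=\ker d\varphi$ generically. For $y$ in a dense subset of $V$, the leaf $\mu^{-1}(y)$ avoids the indeterminacy locus, and the value of $\varphi$ on it is $\varphi(j(y))=\psi(s(y))=y$. Thus $\varphi$ agrees with the holomorphic map $\mu$ near $x$, as required.

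We now show that $\pi_*\psi^*\colon H^{1,1}(Z)\to H^{1,1}(X)$ is injective. If $\alpha$ is in the kernel, then $\psi^*\alpha$ is a linear combination of classes of $\pi$-exceptional divisors. For an ample class $H$ on $W$, the class $\psi_*(H\cdot\psi^*\alpha)$ is a positive multiple of $\alpha$. Hence $\alpha\in\operatorname{NS}(Z)\otimes\C$.

Let $C$ be a general member of a very ample linear system on $Z$. By Bertini's theorem, $C$ and $\psi^{-1}(C)$ are smooth and irreducible. By Tsen's theorem, $\psi^{-1}(C)\to C$ has a section $\widetilde C$. Along $\widetilde C$, the image of $d\psi$ contains the tangent line of $C$. It also surjects onto the normal line, because the divisor $\psi^{-1}(C)$ is smooth. So $\psi$ is a submersion along $\widetilde C$, and by the first step $\widetilde C$ avoids the exceptional divisors. Therefore $\alpha\cdot C=\psi^*\alpha\cdot\widetilde C=0$. Very ample classes span $\operatorname{NS}(Z)\otimes\C$, on which the intersection form is nondegenerate, so $\alpha=0$.
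\end{proof}

\subsection{The general case}

\begin{thmC}
Every smooth projective threefold satisfies $h^{2,0}<h^{1,0}+h^{1,1}+h^{3,0}$.
\end{thmC}

\begin{proof}
Let $X$ be a smooth projective threefold. We may assume that $h^{2,0}(X)>0$.

Suppose first that $X$ is uniruled. Holomorphic forms on $X$ are pulled back from a smooth model $Z$ of the base of its maximal rationally connected fibration; see \cite[Chapter~IV]{kollar}. So $Z$ is a surface with $h^{2,0}(Z)=h^{2,0}(X)$, and we may take it to be minimal. By \eqref{eq:surfaces} and Lemma~\ref{lem:uniruled},
\[
h^{2,0}(X)=h^{2,0}(Z)<h^{1,1}(Z)\leq h^{1,1}(X).
\]

Suppose now that $X$ is not uniruled, and let $X'$ be the minimal model produced by a minimal model program for $X$. Let $k_1,\dots,k_N$ be the indices of the points in its basket of singularities. We use three results:
\begin{itemize}
\item the Riemann--Roch formula $24\chi(\cO_{X'})=-K_{X'}\cdot c_2(X')+\sum_i(k_i-1/k_i)$ \cite{reid},
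\item Miyaoka's inequality $K_{X'}\cdot c_2(X')\geq0$ \cite{miyaoka}, and
\item the bound $\sum_ik_i\leq2\rho(X)$, where $\rho$ is the Picard number \cite[Proposition~3.3]{cascini-zhang}.
\end{itemize}
Terminal singularities are rational, so $\chi(\cO_X)=\chi(\cO_{X'})$. We conclude that
\[
1-h^{1,0}+h^{2,0}-h^{3,0}=\chi(\cO_X)\leq\tfrac1{12}\rho(X)\leq\tfrac1{12}h^{1,1},
\]
which implies the desired inequality.
\end{proof}

\begin{corD}
Among the five primitive Hodge numbers of smooth projective threefolds, exactly one is bounded by a function of the other four, namely $l^{2,0}$. Moreover, a universal inequality $\kappa+\sum\kappa_{p,q}\,l^{p,q}\geq 0$ with real coefficients follows from the Lefschetz conditions unless $\kappa_{2,0}<0$.
\end{corD}

\begin{proof}
Theorem~\ref{thm:inequality} says that $l^{2,0}\leq l^{1,0}+l^{1,1}+l^{3,0}$. By Theorem~\ref{thm:realization}, each of $l^{1,1}$, $l^{2,1}$, and $l^{3,0}$ can be made arbitrarily large while the other four numbers stay fixed. The products of $\PP^2$ with curves do the same for $l^{1,0}$. This proves the first statement.

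The same examples show that $\kappa_{1,0},\kappa_{1,1},\kappa_{2,1},\kappa_{3,0}\geq0$ in any universal inequality, and $\PP^3$ shows that $\kappa\geq0$. If also $\kappa_{2,0}\geq0$, the inequality is a consequence of $l^{p,q}\geq0$.
\end{proof}

\section{The remaining inequalities}

We finish with the parts of the construction problem in dimension three that our results do not reach. One of them is the range $h^{1,1}\leq39$, where further constraints do exist.

\begin{remark}\label{rem:necessary}
Theorem~\ref{thm:realization} fails for $b=1$. Suppose that $h^{1,1}=1$ and $h^{1,0}=h^{2,0}=h^{3,0}=0$, so that $\chi(\cO)=1$. The canonical class is ample, numerically trivial, or anti-ample. In the first two cases, Miyaoka's inequality gives $\chi(\cO)=-K\cdot c_2/24\leq0$. So the threefold is Fano, and only finitely many values of $h^{2,1}$ occur.
\end{remark}

By Corollary~\ref{cor:classification}, any further linear inequality must be an upper bound for $h^{2,0}$. We have not determined all such bounds. Note also that $X_n$ and $Y_n$ are fibred in K3 surfaces, so they are not of general type.

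\begin{question}
Is there a sequence of smooth projective threefolds
\begin{enumerate}[(i)]
\item with $h^{2,0}$ unbounded and $h^{1,0}$, $h^{1,1}$, $h^{2,1}$ bounded, or
\item of general type, with $h^{3,0}$ unbounded and $h^{1,0}$, $h^{2,0}$, $h^{1,1}$, $h^{2,1}$ bounded?
\end{enumerate}
\end{question}

In a sequence as in (i), the geometric genus would have to be unbounded, by Theorem~\ref{thm:inequality}.

\end{document}
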